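# A short proof of the Murin–Dabora–Gündüz theorem on correlated sources over multiple-access relay channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murin, Dabora and Gündüz gave sufficient conditions for sending two correlated sources losslessly over a multiple-access relay channel with side information. Their proof uses random binning and simultaneous backward decoding, with fifteen types of decoding error at the destination. We give a short, self-contained proof using a tree code. The set of users about which a candidate is wrong can then only grow with time, so it changes at most twice. One elementary inequality handles both the relay and the destination. There are no bin rates to eliminate and no typicality estimates.

## 1. The theorem and what is new

All alphabets are finite, and logarithms are to base 2. The sources and side information consist of $N$ i.i.d. copies of $(S_1,S_2,W_3,W)$. The memoryless channel $p(y_3,y|x_1,x_2,x_3)$ is used $N$ times.

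- Transmitter $i\in\{1,2\}$ maps $S_i^N$ to $X_i^N$.
- The relay chooses its input $X_{3,t}$ as a function of $W_3^N$ and $Y_3^{t-1}$.
- The destination estimates $(S_1^N,S_2^N)$ from $(W^N,Y^N)$.

**Theorem.** Suppose that some distribution

$$
p(s_1,s_2,w_3,w)\,p(v_1)p(x_1|s_1,v_1)\,p(v_2)p(x_2|s_2,v_2)\,p(x_3|v_1,v_2)\,p(y_3,y|x_1,x_2,x_3) \tag{1}
$$

satisfies

$$
\begin{aligned}
H(S_1|S_2,W_3)&<I(X_1;Y_3|S_2,V_1,X_2,X_3,W_3),\\
H(S_2|S_1,W_3)&<I(X_2;Y_3|S_1,V_2,X_1,X_3,W_3),\\
H(S_1,S_2|W_3)&<I(X_1,X_2;Y_3|V_1,V_2,X_3,W_3),\\
H(S_1|S_2,W)&<I(X_1,X_3;Y|S_2,V_2,X_2,W),\\
H(S_2|S_1,W)&<I(X_2,X_3;Y|S_1,V_1,X_1,W),\\
H(S_1,S_2|W)&<I(X_1,X_2,X_3;Y|W).
\end{aligned} \tag{2}
$$

Then there are codes with which both the destination and the relay recover $(S_1^N,S_2^N)$ with probability tending to 1 as $N\to\infty$.

This is the main theorem of Murin, Dabora and Gündüz [1, Theorem 3]. Their statement also assumes

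$$
H(S_1|S_2,W)<I(X_1,X_3;Y|S_1,V_2,X_2)+I(X_1;Y|S_2,V_1,X_2,X_3,W) \tag{3}
$$

and the same inequality with users 1 and 2 exchanged. Our proof does not use these two assumptions. Section 3 shows that they follow from (2), so the two sets of hypotheses are equivalent.

### Previous work

The theorem extends the sufficient conditions of Cover, El Gamal and Salehi for the multiple-access channel [3], in their form without a common part. It also extends the decode-and-forward results of [4, 5]. Earlier schemes for the same model [2] use source-dependent codewords for the benefit of either the relay or the destination. The scheme of [1] benefits both.

The only proof I know is that of [1, Appendix A]. Each source block is randomly binned, and the next block's codeword is superimposed on the bin index. Working backwards, the destination simultaneously decodes two source blocks and two bin indices. Any nonempty subset of these four objects can be wrong, which gives fifteen error events. The two bin rates must then be eliminated from the resulting constraints. For the relay's error analysis, [1] refers to [2, Appendix B].

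### What is new

The contribution is a simpler proof, obtained by changing the code.

| | Proof in [1] | This proof |
|---|---|---|
| Bin rates to eliminate | Two | None |
| Wrong candidates at the destination | Fifteen events | One product bound |
| Relay analysis | Referred to [2] | Same lemma as the destination |
| Probabilistic tools | Strong typicality estimates | Weak law of large numbers |
| Source letters / channel uses | $Bn\,/\,(B+1)n$ | Exactly $N/N$ |

We index each codeword by everything its sender has encoded so far. Once a candidate is wrong about a user, all its later codewords for that user are fresh random draws. In each block where the set of wrong users is nonempty and unchanged, one of the last three inequalities in (2) gives an exponential gain. The set changes in at most two blocks, and there a trivial bound suffices.

The individual tools are known:

- Source-dependent codewords come from [3], and the superposition structure from [4, 5, 1].
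- Joint source-channel decoding without binning appears in [6] and, for a single source in a relay network, in [7].
- Multiuser tree codes are studied in [8, 9]. As in [9], we group candidates by the times at which they first leave the true paths.
- Decoding all blocks together while writing off a bounded number of them is familiar from noisy network coding [10].
- The lemma below is a version of the classical threshold argument [11].

No result from these papers is assumed.

## 2. Proof

### 2.1 A one-block test

For sequences of length $n$, written in bold, $p$ denotes the product distribution.

**Lemma.** Let $(S,Z,X,Y)$ be finite random variables with $H(S|Z)+\delta<I(X;Y|Z)$, where $\delta>0$. Say that $(\mathbf s,\mathbf z,\mathbf x,\mathbf y)$ *passes* if it has positive probability and

$$
p(\mathbf x|\mathbf s,\mathbf z)\le 2^{-n\delta}\,p(\mathbf s,\mathbf x|\mathbf z,\mathbf y). \tag{4}
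$$

(a) A tuple of $n$ i.i.d. copies of $(S,Z,X,Y)$ passes with probability tending to 1.

(b) Fix $\mathbf z,\mathbf y$. Let $q(\mathbf s)$ be the probability that $(\mathbf s,\mathbf z,\mathbf X,\mathbf y)$ passes when $\mathbf X\sim p(\cdot|\mathbf s,\mathbf z)$, with $q(\mathbf s)=0$ if $p(\mathbf s,\mathbf z)=0$. Then

$$
\sum_{\mathbf s}q(\mathbf s)\le 2^{-n\delta}.
$$

*Proof.* Part (a) is the weak law of large numbers, since

$$
\mathbb E\log\frac{p(S,X|Z,Y)}{p(X|S,Z)}=I(S,X;Y|Z)-H(S|Z)>\delta .
$$

For (b), sum (4) over all $(\mathbf s,\mathbf x)$ for which the tuple passes. ∎

Now write $X=(X_1,X_2,X_3)$. For nonempty $A\subseteq\{1,2\}$, put $S_A=(S_i)_{i\in A}$ and

$$
Z_A=\bigl(W,\,(S_i,V_i,X_i)_{i\notin A}\bigr),\qquad
Z'_A=\bigl(W_3,V_1,V_2,X_3,\,(S_i,X_i)_{i\notin A}\bigr).
$$

By (2), there is a $\delta>0$ such that, for all three sets $A$,

$$
H(S_A|Z'_A)+\delta<I(X;Y_3|Z'_A),\qquad H(S_A|Z_A)+\delta<I(X;Y|Z_A). \tag{5}
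$$

Indeed, the entropies in (5) are at most those in (2), and the mutual informations are the same. The only point to check is the extra conditioning on $V_2$ in $Z'_{\{1\}}$, and symmetrically on $V_1$ in $Z'_{\{2\}}$. It has no effect, because the law of $(X_1,Y_3)$ given $Z'_{\{1\}}$ is

$$
\sum_{s_1}p(s_1|s_2,w_3)\,p(x_1|s_1,v_1)\,p(y_3|x_1,x_2,x_3), \tag{6}
$$

which does not involve $v_2$.

Let $\mathsf R_A$ be the lemma's test for $(S_A,Z'_A,X,Y_3)$, and let $\mathsf D_A$ be its test for $(S_A,Z_A,X,Y)$.

### 2.2 The code

**Blocks.** Let $M=|\mathcal S_1||\mathcal S_2|$ be the number of source letter pairs. Fix an integer $L$ with

$$
(L-1)\delta>2\log M, \tag{7}
$$

and set

$$
B=L^2+L,\qquad n=\lfloor N/B\rfloor,\qquad k=\lceil N/L^2\rceil-n.
$$

As $N\to\infty$, $B$ stays fixed and $k/n\to1/L$.

Divide the first $Bn$ positions into $B$ consecutive blocks of length $n$. Write $u[b]$ for block $b$ of a sequence $u$. In the remaining channel uses, of which there are fewer than $B$, all nodes send fixed symbols.

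**Labels.** For $0\le b\le B$, the *$b$-th label* $u^{(b)}$ of a length-$N$ sequence $u$ is its restriction to the positions that are among the first $bn$ or the last $bk$. The label $u^{(0)}$ is empty. We use three properties.

- **(P1)** $u^{(b)}$ contains $u^{(b-1)}$ and $u[b]$.
- **(P2)** It contains at most $k$ further letters.
- **(P3)** $u^{(b)}=u$ for $b\ge L^2$, since $L^2(n+k)\ge N$.

Reading from both ends ensures that every source letter enters the labels at least $L$ blocks before transmission ends.

**Codebook.** Independently for each block $b$, and independently of the sources, draw the following words of length $n$. Here $u_i$ ranges over $\mathcal S_i^N$, for $i=1,2$. One word is drawn for each distinct value of the displayed argument:

$$
\begin{aligned}
\mathbf V_{i,b}(u_i^{(b-1)})&\sim p(\mathbf v_i),\\
\mathbf X_{i,b}(u_i^{(b)})&\sim p\bigl(\mathbf x_i\,\big|\,u_i[b],\ \mathbf V_{i,b}(u_i^{(b-1)})\bigr),\\
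\mathbf X_{3,b}(u_1^{(b-1)},u_2^{(b-1)})&\sim p\bigl(\mathbf x_3\,\big|\,\mathbf V_{1,b}(u_1^{(b-1)}),\ \mathbf V_{2,b}(u_2^{(b-1)})\bigr).
\end{aligned} \tag{8}
$$

The $V$-words are independent, and the $X$-words are conditionally independent given the $V$-words.

A *candidate* is a pair $u=(u_1,u_2)\in\mathcal S_1^N\times\mathcal S_2^N$. Its label pair $u^{(b)}$ specifies block-$b$ values for $S_1,S_2,V_1,V_2,X_1,X_2,X_3$. A receiver tests the candidate in block $b$ by combining these values with its own side information and channel output in that block.

**Transmitters.** In block $b$, transmitter $i$ sends the word $\mathbf X_{i,b}$ indexed by the $b$-th label of its source sequence.

**Relay.** In block $b$, the relay sends the word $\mathbf X_{3,b}$ indexed by its estimate of the $(b-1)$-th label pair. It then finds the unique extension of this estimate to a $b$-th label pair that passes all three tests $\mathsf R_A$ in block $b$.

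**Destination.** The destination finds the unique candidate that passes all three tests $\mathsf D_A$ in every block.

A decoder that finds no unique answer uses a fixed default.

### 2.3 Error analysis

Let $s=(s_1,s_2)$ denote the true pair of source sequences. Consider the *ideal system*, in which the relay always sends the word indexed by the true labels. In this system define three events:

- $E_0$: the true pair fails one of its $6B$ tests.
- $E_1$: for some $b$, an extension $u^{(b)}\ne s^{(b)}$ of $s^{(b-1)}$ passes the relay's tests in block $b$.
- $E_2$: some candidate $u\ne s$ passes all the destination's tests.

Run the real and ideal systems with the same sources, codebook and channel noise. If none of these events occurs, induction on $b$ shows that the real relay decodes every label correctly and the two systems coincide. Both receivers then recover $s$. It therefore suffices to bound the three events in the ideal system.

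In each block of the ideal system, the true variables are i.i.d. with law (1). Part (a) of the lemma gives $\Pr(E_0)\to0$.

For $E_1$ and $E_2$, condition on the *transcript*: the sources, the side information, all the $V$- and $X$-words selected by $s$, and the channel outputs. The transcript includes the $V$-words from which its $X$-words were drawn, and the outputs depend on the codebook only through these $X$-words. Hence all other words are still generated according to (8), independently across blocks. The bounds below hold for every transcript, and therefore also unconditionally.

For a candidate $u$, define its set of wrong users at block $b$ by

$$
A_b=\{i:u_i^{(b)}\ne s_i^{(b)}\}.
$$

By (P1),

$$
\varnothing=A_0\subseteq A_1\subseteq\dots\subseteq A_B\subseteq\{1,2\},
\qquad u_i[b]=s_i[b]\ \text{ for } i\notin A_b. \tag{9}
$$

**The relay.** A wrong extension at block $b$ has $A_{b-1}=\varnothing$ and $A_b=A\neq\varnothing$. It shares with the truth both $V$-words, the relay word, and the source block and $X$-word of any user outside $A$. Its value of $Z'_A$ is therefore the true value $\mathbf z'$.

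For $i\in A$, its $X_i$-word is a fresh draw given $u_i[b]$ and the true $V_i$-word. Comparing (8) with (1), its input triple has law $p(\mathbf x|u_A[b],\mathbf z')$. So it passes $\mathsf R_A$ with probability $q(u_A[b])$, where $q$ is the function in part (b) of the lemma for this test and block. If $p(u_A[b],\mathbf z')=0$, the test fails by definition, in agreement with the convention $q=0$.

By (P2) and (9), at most $M^k$ such extensions share a given value of $u_A[b]$. Summing over this value, over $A$ and over $b$ gives

$$
\Pr(E_1)\le 3B\,M^k\,2^{-n\delta}.
$$

This tends to 0, because $k/n\to1/L$ and $L\delta>\log M$.

**The destination.** Group the candidates $u\ne s$ by their chain $(A_b)$. A chain is determined by when, if ever, each user enters it, so there are at most $(B+1)^2$ groups. Fix one.

Call block $b$ a *jump* if $A_b\ne A_{b-1}$, and *steady* if $A_b=A_{b-1}\ne\varnothing$. By (9) there are at most two jumps. By (P3), $A_b\neq\varnothing$ in the $L+1$ blocks $b=L^2,\dots,B$. Thus at least $L-1$ blocks are steady.

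Consider a steady block $b$, and put $A=A_b$. For any user outside $A$, the candidate's source block, $V$-word and $X$-word are the true ones. Its value of $Z_A$ is therefore the true value $\mathbf z$.

For each user in $A$, the $(b-1)$-th label is already wrong. The candidate's $V$- and $X$-words for these users, and its relay word, are therefore all fresh draws. Comparing (8) with (1), its input triple has law $p(\mathbf x|u_A[b],\mathbf z)$. So it passes $\mathsf D_A$ with probability $q_b(u_A[b])$, where $q_b$ is the function in part (b) of the lemma for this test and block.

By independence across blocks, the candidate passes all the destination's tests with probability at most

$$
\prod_{b\text{ steady}}q_b\bigl(u_{A_b}[b]\bigr). \tag{10}
$$

By (9), a candidate in the group is determined by the blocks $u_{A_b}[b]$, $1\le b\le B$, and its last $N-Bn<B$ letter pairs. Sum (10) over all values of these, which can only overcount. The sum factorizes:

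- each steady block contributes at most $2^{-n\delta}$, by the lemma;
- each jump contributes at most $M^n$;
- each block with $A_b=\varnothing$ contributes 1;
- the leftover letters contribute at most $M^B$.

Adding over the groups,

$$
\Pr(E_2)\le (B+1)^2\,M^B\,M^{2n}\,2^{-n(L-1)\delta},
$$

which tends to 0 by (7).

The error probability averaged over codebooks thus tends to 0. For each $N$, choose a codebook that does at least as well as the average. This proves the theorem. ∎

## 3. The two omitted conditions are redundant

This section is not needed for the proof. It shows that dropping (3) simplifies the statement of [1] without enlarging its region.

Let $Z=(W,S_2,V_2,X_2)$. Since $Y$ depends on the other variables only through the channel inputs, the chain rule gives

$$
I(X_1,X_3;Y|Z)=I(V_1,X_3;Y|Z)+I(X_1;Y|Z,V_1,X_3).
$$

The last term equals $I(X_1;Y|S_2,V_1,X_2,X_3,W)$, by (6) with $(W,Y)$ in place of $(W_3,Y_3)$. For the first term on the right,

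$$
I(V_1,X_3;Y|Z)\le I(V_1,X_3;Y|Z,S_1)\le I(X_1,X_3;Y|Z,S_1)=I(X_1,X_3;Y|S_1,V_2,X_2).
$$

The first step holds because $(V_1,X_3)$ is independent of $S_1$ given $Z$. The second is data processing. The third holds because $(X_1,X_3,Y)$ is independent of $(S_2,W)$ given $(S_1,V_2,X_2)$.

Hence the fourth inequality of (2) implies (3). By symmetry, the fifth implies the corresponding condition for user 2.
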